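\documentclass[10pt]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sch}{\mathbb{S}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fS}{\mathfrak{S}}
\DeclareMathOperator{\Sym}{Sym}
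\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\diag}{diag}

\title[Torus quotients of Grassmannians]{Projective normality and linear degree bounds for torus quotients of Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the ring of invariants of $n$ equally weighted points in $\PP^{d-1}$ is generated in degree less than $2\gcd(n,d)$, and that the quotient of every Grassmannian $\Gr(d,n)$ by the maximal torus is projectively normal for the descent of $\cO(n)$. For arbitrary weights and any number of points, the ring is generated in degree at most $2d-3$. The case $d=2$ is Kempe's theorem. In the other direction, $2d$ points require a generator of degree at least $d/4$, so the bounds have the correct order of growth.
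\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $d\ge2$, let $\varpi_d$ be the $d$-th fundamental weight of $\SL_n(\CC)$, and let $\mu=(\mu_1,\dots,\mu_n)$ be positive integers with sum $kd$. Write $V_\lambda[\mu]$ for the $\mu$-weight space of the irreducible representation $V_\lambda$. The \emph{weight ring}
\[
   R(k\varpi_d,\mu)\coloneqq\bigoplus_{N=0}^\infty V_{Nk\varpi_d}[N\mu]
\]
is the coordinate ring of a GIT quotient of the Grassmannian $\Gr(d,n)$ by the maximal torus $\TT\subset\SL_n(\CC)$. It is also the ring of projective invariants of $n$ ordered points in $\PP^{d-1}$ with weights $\mu$. We ask in which degrees it is generated.

For points on the line, Kempe \cite{Kempe} showed in 1894 that degree one suffices, and the relations were found in \cite{HMSV1,HMSV2}. Six points in the plane already need a generator of degree two \cite{DO}. Howard and McAllister \cite{HM}, building on \cite{Howard}, proved that every type~A weight ring is generated below its Krull dimension. For the rings above their bound is $(d-1)(n-d-1)$. They also showed that the Gelfand--Tsetlin degeneration, which works well on the line, has generators of exponential degree for points in the plane.

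Our first theorem (Theorem \ref{thm:first} below) says that $R=R(k\varpi_d,\mu)$ satisfies
\[
   R_aR_b=R_{a+b}\qquad\text{for all}\quad a,b\ \ge\ h\coloneqq\min\Bigl\{d-1,\ \Bigl\lceil\frac{n-1}{k}\Bigr\rceil\Bigr\}.
\]
So $R$ is generated in degree at most $2h-1$. This has three consequences.
\begin{enumerate}
\item Degree $2d-3$ suffices for all $n$ and $\mu$. For points in the plane, the bound $2n-8$ of \cite{HM} becomes $3$.
\item If $k\ge n-1$, then degree one suffices for all $\mu$.
\item For equal weights, taken as small as possible, we have $k=n/\gcd(n,d)$. Thus degree $2\gcd(n,d)-1$ suffices, and Kempe's theorem holds whenever $n$ and $d$ are coprime.
\end{enumerate}

It follows that the torus quotient of $\Gr(d,n)$, or of any Schubert or Richardson variety in it, is projectively normal for the descent of $\cO(n)$ (Corollary \ref{cor:normal}). This problem was studied in \cite{BKS,NPJ,NS,Ghosh}. Besides the classical case $d=2$, the answer was known for $\Gr(3,7)$ and for the smallest Schubert variety in $\Gr(3,n)$ that has semistable points. See Ghosh \cite{Ghosh}, who records the general case $d\ge3$ as open.

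The proof uses no degeneration. An invariant of degree $a+b$ defines a section of a complex of vector bundles on the space of invertible $d\times d$ matrices, and it lies in $R_aR_b$ if that section extends to all matrices. The obstruction along the matrices of a given rank is controlled by Lie algebra cohomology, and Kostant's theorem reduces its vanishing to an inequality between partitions.

\begin{remark}
The complex is a Koszul complex for homomorphisms between two configurations. It is modeled on the resolutions of the diagonal in \cite{Kapranov,ES}. The idea of killing invariants in local cohomology one stratum at a time, by comparing weights, is taken from Van den Bergh \cite{VdB} and Teleman \cite{Teleman}.
\end{remark}

Our second theorem (Theorem \ref{thm:second} below) concerns $n=kd$ points of weight one, where $k\ge2$. There is always an essential generator of degree at least $d/(2k)$, and there is one of degree two when $k\le d-2$. For $n=2d$, the top degree of a generator therefore lies between $d/4$ and $2d-3$. Hence the bounds (1) and (3), as functions of $d$ and of $\gcd(n,d)$, are optimal up to a constant factor, and so is the threshold in (2). Nayek and Saha \cite{NS} showed that degree one does not suffice when $k=2$ and $d\ge3$. They asked whether the quotient of $\Gr(d,2d)$ is projectively normal for the descent of $\cO(4)$. We find that it is not when $d\ge9$.

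\begin{remark}
We work over $\CC$ and treat only multiples of a fundamental weight, whereas the bound in \cite{HM} covers all flag varieties of type~A. For $kd$ points of weight one with $k$ large, our upper and lower bounds remain far apart.
\end{remark}

\section{\texorpdfstring{The weight ring $R(k\varpi_d,\mu)$ as a ring of invariants}{The weight ring as a ring of invariants}}

Let $v_1,\dots,v_n$ be variable column vectors in $\CC^d$. A \emph{bracket} is the determinant of $d$ of them. The degree-$N$ piece $R_N$ of $R=R(k\varpi_d,\mu)$ is spanned by the products of $Nk$ brackets in which each $v_i$ occurs $N\mu_i$ times. Put $V=(\CC^d)^*$. By the first fundamental theorem of invariant theory,
\begin{equation}\label{eq:RN}
   R_N=\Bigl(\bigotimes_{i=1}^n\Sym^{N\mu_i}V\otimes(\det V)^{-Nk}\Bigr)^{\GL(V)},
\end{equation}
and the product in $R$ comes from the product in each of the $n$ copies of $\Sym V$. For $S\subset\{1,\dots,n\}$ we write $\mu(S)=\sum_{i\in S}\mu_i$.

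The lower bounds will use a second spanning set, an instance of Schofield's determinantal semi-invariants \cite{Schofield}. Given matrices $U_i$ of size $ak\times a\mu_i$, define
\[
   \theta_U\coloneqq\det\bigl[\,v_1\otimes U_1\mid\cdots\mid v_n\otimes U_n\,\bigr].
\]
The matrix is square of size $akd$, and $\theta_U\in R_a$ by \eqref{eq:RN}.

\begin{proposition}\label{prop:theta}
The functions $\theta_U$ span $R_a$.
\end{proposition}

\begin{proof}
Take a product of $ak$ brackets in $R_a$ and number its factors. Let the columns of $U_i$ be the standard basis vectors of $\CC^{ak}$ indexed by the factors that contain $v_i$. After a permutation of rows and columns, the matrix is block diagonal, and $\theta_U$ is the given product up to sign.
\end{proof}

\section{Multiplication as an extension problem}\label{sec:extension}

Fix $a,b\ge1$ and put $N=a+b$. Let $A$ and $B$ be two copies of $V$. The group $G=\GL(A)\times\GL(B)$ acts on the affine space $X=\Hom(B,A)$. Write $\cO$ for the coordinate ring of $X$, and $g\colon\cO\otimes B\to\cO\otimes A$ for the tautological map. We identify $\cO$-modules with sheaves on $X$. All complexes are $G$-equivariant and cohomologically graded.

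For $e\ge1$, let $\cS^e$ be the Koszul complex of $g$ whose term in degree $-p$ is $\cO\otimes\Sym^{e-p}A\otimes\Lambda^pB$. At a point of $X$ with kernel $C$ and cokernel $K$, the fiber of $\cS^e$ has cohomology
\begin{equation}\label{eq:fiber}
   \Sym^{e-p}K\otimes\Lambda^pC\quad\text{in degree }-p.
\end{equation}
In particular, $\cS^e$ is exact where $g$ is invertible.

We first build a complex for a single point of the configuration.

\begin{definition}
Let $\cK$ be the Koszul complex
\[
   \cK=\cO\otimes\Sym A\otimes\Sym B\otimes\CC[t]\otimes\Lambda B,
\]
with $\Lambda^pB$ in degree $-p$, whose differential sends $y\in\Lambda^1B$ to $g(y)-ty$. The variable $t$ is $G$-invariant. Give $A$ and $\Lambda^1B$ bidegree $(1,0)$, give $\Sym^1B$ bidegree $(0,1)$, and give $t$ bidegree $(1,-1)$. For $\alpha,\beta\ge1$, let $\cK_{\alpha,\beta}$ be the part of bidegree $(\alpha,\beta)$.
\end{definition}

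Thus $\cK_{\alpha,\beta}$ is a bounded complex of vector bundles in degrees $\le0$. Its term in degree $-p$ is
\[
   \bigoplus_{j\ge0}t^j\,\cO\otimes\Sym^{\alpha-j-p}A\otimes\Sym^{\beta+j}B\otimes\Lambda^pB.
\]
Setting $t=1$ and applying $g$ to $\Sym B$ in the term of degree zero gives a map of complexes
\[
   \varepsilon\colon\cK_{\alpha,\beta}\to\cO\otimes\Sym^{\alpha+\beta}A.
\]

\begin{proposition}\label{prop:onepoint}
\leavevmode
\begin{enumerate}
\item The summand $\cO\otimes\Sym^\alpha A\otimes\Sym^\beta B$ maps onto $H^0(\cK_{\alpha,\beta})$.
\item The cone of $\varepsilon$ is quasi-isomorphic to a complex with a finite filtration whose quotients are $\cS^{\alpha+j}\otimes\Sym^{\beta-j}B$ for $1\le j\le\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
In $H^0(\cK)$ we have $ty=g(y)$ for $y\in\Sym^1B$. This removes every power of $t$ and proves (1).

After $t$ is inverted, $\cK$ becomes the Koszul complex of the regular sequence $y-t^{-1}g(y)$, where $y$ runs over a basis of $B$. So $\cK[t^{-1}]$ resolves $\cO\otimes\Sym A\otimes\CC[t^{\pm1}]$, whose part of bidegree $(\alpha,\beta)$ is $t^{-\beta}\cO\otimes\Sym^{\alpha+\beta}A$. Under this quasi-isomorphism, $\varepsilon$ is the inclusion of $\cK$ in $\cK[t^{-1}]$. Its cone is therefore the part of $\cK[t^{-1}]/\cK$ of bidegree $(\alpha,\beta)$. Filter this by the exponent of $t$. The powers $t^{-j}$ that occur have $1\le j\le\beta$, and on each quotient the differential is $y\mapsto g(y)$. This proves (2).
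\end{proof}

For the whole configuration we use the tensor product over $\cO$,
\[
   \cF\coloneqq\bigotimes_{i=1}^n\cK_{a\mu_i,\,b\mu_i}\otimes(\det A)^{-ak}\otimes(\det B)^{-bk}.
\]
Let $X_c\subset X$ be the open set of maps whose kernel has dimension at most $c$. So $X_0$ consists of the isomorphisms, and $X_d=X$. We write $\HH$ for hypercohomology.

\begin{proposition}\label{prop:extend}
If the restriction $\HH^0(X,\cF)^G\to\HH^0(X_0,\cF)^G$ is surjective, then $R_aR_b=R_N$.
\end{proposition}

\begin{proof}
Since $X$ is affine and the tensor product is right exact, Proposition \ref{prop:onepoint}(1) shows that $\HH^0(X,\cF)$ is a quotient of
\[
   \cO\otimes\Bigl(\bigotimes_i\Sym^{a\mu_i}A\otimes(\det A)^{-ak}\Bigr)\otimes\Bigl(\bigotimes_i\Sym^{b\mu_i}B\otimes(\det B)^{-bk}\Bigr).
\]
The scalars in $\GL(A)$ act trivially on the last two factors, so only the constants in $\cO$ contribute to the $G$-invariants. As $G$ is reductive, we get a surjection $R_a\otimes R_b\to\HH^0(X,\cF)^G$.

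By Proposition \ref{prop:onepoint}(2), each $\varepsilon$ is a quasi-isomorphism over $X_0$. Now $X_0$ is the orbit of the identity map, whose stabilizer is the diagonal $\GL(V)$. So evaluation at the identity identifies $\HH^0(X_0,\cF)^G$ with the space \eqref{eq:RN}. By the definition of $\varepsilon$, the composite $R_a\otimes R_b\to R_N$ is multiplication.
\end{proof}

We extend sections across one orbit at a time. For $1\le c\le d$, the set $Z_c=X_c\setminus X_{c-1}$ is a single $G$-orbit, closed in $X_c$ and of codimension $c^2$. Fix a point of $Z_c$, with kernel $C$, image $I$ and cokernel $K$. There are exact sequences
\[
   0\to I\to A\to K\to0,\qquad 0\to C\to B\to I\to0.
\]
The stabilizer $P$ of the point has Levi subgroup $L=\GL(K)\times\GL(I)\times\GL(C)$. Its unipotent radical is abelian, with Lie algebra $\fu=\fu_A\oplus\fu_B$, where
\[
   \fu_A=\Hom(K,I)\subset\mathfrak{gl}(A),\qquad\fu_B=\Hom(I,C)\subset\mathfrak{gl}(B).
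\]
The normal bundle $\cN$ of $Z_c$ has fiber $K\otimes C^*$. If $\cE$ is an equivariant vector bundle on $Z_c=G/P$ with fiber $E$, then
\begin{equation}\label{eq:Lie}
   H^j(Z_c,\cE)^G=H^j(P,E)=H^j(\fu,E)^L.
\end{equation}
Here the first equality is Frobenius reciprocity for the linearly reductive group $G$ \cite[I.4.5, I.5.12]{Jantzen}. The second holds because a unipotent group and its Lie algebra have the same cohomology in characteristic zero \cite{Hochschild}.

\begin{proposition}\label{prop:obstruction}
Suppose that $R_aR_b\ne R_N$. Then there are an integer $1\le c\le d$, a set $S\subset\{1,\dots,n\}$, integers $j_i\ge1$ and $p_i\ge0$ for $i\in S$, and integers $m,u,v\ge0$, such that
\begin{equation}\label{eq:degree}
   \sum_{i\in S}p_i=c^2+|S|+u+v-1
\end{equation}
and the following representation of $L$ has a nonzero invariant:
\begin{equation}\label{eq:module}
\begin{aligned}
   &H^u\Bigl(\fu_A,\bigotimes_{i\notin S}\Sym^{N\mu_i}A\Bigr)\otimes H^v\Bigl(\fu_B,\bigotimes_{i\in S}\Sym^{b\mu_i-j_i}B\Bigr)\\
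   &\qquad\otimes\bigotimes_{i\in S}\bigl(\Sym^{a\mu_i+j_i-p_i}K\otimes\Lambda^{p_i}C\bigr)\otimes\Sym^m(K\otimes C^*)\\
   &\qquad\otimes(\det K)^{c-ak}\otimes(\det I)^{-Nk}\otimes(\det C)^{-c-bk}.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
For each $c$ there is an exact sequence of rational $G$-modules
\[
   \HH^0(X_c,\cF)\to\HH^0(X_{c-1},\cF)\to\HH^1_{Z_c}(X_c,\cF).
\]
By Proposition \ref{prop:extend}, the last term has a nonzero invariant for some $c$. Since $Z_c$ is smooth, the structure sheaf of $X_c$ has only one local cohomology sheaf along $Z_c$. It lies in degree $c^2$, and its filtration by order of pole is exhaustive, with quotients $\det\cN\otimes\Sym^m\cN$ for $m\ge0$. Cohomology commutes with direct limits, so for some $m$,
\begin{equation}\label{eq:nonzero}
   \HH^{1-c^2}\bigl(Z_c,\ \cF|_{Z_c}\otimes\det\cN\otimes\Sym^m\cN\bigr)^G\ne0.
\end{equation}

The complexes in Proposition \ref{prop:onepoint}(2) are bounded complexes of vector bundles, so that statement survives restriction to $Z_c$. Combine it with \eqref{eq:fiber}. In the equivariant derived category of $Z_c$, the $i$-th factor of $\cF$ is then an iterated extension of the shifted bundles with fibers
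\begin{align*}
   &\Sym^{N\mu_i}A&&\text{in degree }0,\\
   &\Sym^{a\mu_i+j-p}K\otimes\Lambda^pC\otimes\Sym^{b\mu_i-j}B&&\text{in degree }1-p\quad(j\ge1,\ p\ge0).
\end{align*}
By the long exact sequences, \eqref{eq:nonzero} remains true when each factor is replaced by a suitable one of these. Let $S$ be the set of $i$ for which the second kind is chosen, with parameters $j_i$ and $p_i$. The tensor product is a single bundle, placed in degree $\sum_{i\in S}(1-p_i)$. By \eqref{eq:Lie}, we obtain a nonzero $L$-invariant in $\fu$-cohomology of degree $1-c^2-\sum_{i\in S}(1-p_i)$.

Finally, $\fu$ acts trivially on $K$, $C$, $\det A=\det I\otimes\det K$ and $\det B=\det C\otimes\det I$. The K\"unneth formula for $\fu=\fu_A\oplus\fu_B$ now gives \eqref{eq:module}, with $u+v$ equal to the degree just found. That equality is \eqref{eq:degree}.
\end{proof}

\section{\texorpdfstring{The first theorem: products in $R(k\varpi_d,\mu)$}{The first theorem: products in the weight ring}}

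We now show that the invariant in Proposition \ref{prop:obstruction} cannot exist when $a$ and $b$ are large enough. Write $\Sch_\xi W$ for the irreducible representation of $\GL(W)$ with highest weight $\xi$, a weakly decreasing sequence of integers, and write $|\xi|$ for the sum of its entries.

Let $W'\subset W$ be a subspace of dimension $e$, with quotient $W''$ of dimension $f$, and put $\rho=(e+f-1,\dots,1,0)$. Kostant's theorem \cite[Theorem 5.14]{Kostant} says that $H^u(\Hom(W'',W'),\Sch_\nu W)$ is the direct sum of those $\Sch_\xi W'\otimes\Sch_\eta W''$ for which the sequence $(\xi,\eta)+\rho$ is a rearrangement of $\nu+\rho$ with exactly $u$ inversions. An inversion here is a pair of entries in increasing order. We use the theorem in the following form.

\begin{proposition}\label{prop:Kostant}
Let $M$ be a polynomial representation of $\GL(W)$, and suppose that $\Sch_\xi W'\otimes\Sch_\eta W''$ occurs in $H^u(\Hom(W'',W'),M)$. Then $u$ is the number of pairs $(i,j)$, with $1\le i\le e$ and $1\le j\le f$, such that
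\[
   \eta_j\ge\xi_{e+1-i}+i+j.
\]
Moreover, $\eta$ is a partition and $|\eta|\ge u$.
\end{proposition}

\begin{proof}
The entries of $(\xi,\eta)+\rho$ are the numbers $\xi_{e+1-i}+f+i-1$ and $\eta_j+f-j$. The displayed inequality says that two such entries form an inversion, and there are no other inversions. Since $M$ is polynomial, the entries are distinct nonnegative integers, so each is at least the number of entries smaller than it. The entry $\eta_j+f-j$ exceeds the $f-j$ entries after it, as well as every earlier entry with which it forms an inversion. Hence $\eta_j$ is at least the number of inversions involving $j$.
\end{proof}

\begin{proposition}\label{prop:numerical}
Suppose that $R_aR_b\ne R_{a+b}$. Then there are an integer $1\le c\le d-1$ and a set $S\subset\{1,\dots,n\}$ such that
\[
   a\bigl(\mu(S)-kc\bigr)<c(d-c)\qquad\text{and}\qquad|S|\ge k\min(a,b)+2.
\]
\end{proposition}

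\begin{proof}
Take the data of Proposition \ref{prop:obstruction}, and set
\[
   r=d-c,\qquad s=|S|,\qquad\delta=\mu(S)-kc,\qquad z=1+m+\sum_{i\in S}(j_i-1)\ge1.
\]
Choose irreducible constituents $\Sch_\xi I\otimes\Sch_\eta K$ and $\Sch_\zeta C\otimes\Sch_\gamma I$ of the two cohomology groups in \eqref{eq:module} for which an invariant survives. By Proposition \ref{prop:Kostant}, $\eta$ and $\gamma$ are partitions, and $|\eta|\ge u$.

\emph{Central characters.} The scalars in $\GL(K)$ and $\GL(C)$ fix the invariant. Therefore
\begin{align*}
   |\eta|+a\mu(S)+\textstyle\sum j_i-\sum p_i+m&=c(ak-c),\\
   |\zeta|+\textstyle\sum p_i-m&=c(bk+c).
\end{align*}
The action of the scalars in $\GL(B)$ on the second cohomology group gives $|\zeta|+|\gamma|=b\mu(S)-\sum j_i$. Substituting \eqref{eq:degree}, we find
\begin{equation}\label{eq:sizes}
   |\eta|=u+v-z-a\delta,\qquad|\gamma|=u+v-z+b\delta.
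\end{equation}
Eliminating $\delta$ yields
\begin{equation}\label{eq:small}
   b|\eta|+a|\gamma|=N(u+v-z)<N(u+v).
\end{equation}
In particular $u+v>0$, so $\fu\ne0$ and $c\le d-1$. Also, \eqref{eq:sizes} and $|\eta|\ge u$ give $a\delta<v\le\dim\fu_B=rc$. This is the first inequality of the proposition.

\emph{Highest weights.} Invariance under $\GL(I)$ means that
\begin{equation}\label{eq:I}
   \xi_{r+1-i}=Nk-\gamma_i\qquad(1\le i\le r).
\end{equation}
Invariance under $\GL(K)$ means that $(\det K)^{ak-c}$ occurs in the tensor product of $\Sch_\eta K$ with a polynomial representation. Hence
\begin{equation}\label{eq:K}
   0\le\eta_1\le ak-c.
\end{equation}
Invariance under $\GL(C)$ means that $\Sch_\zeta C\otimes\bigotimes_{i\in S}\Lambda^{p_i}C$ has a constituent in common with $\Sym^m(K^*\otimes C)\otimes(\det C)^{bk+c}$. The last entry of its highest weight is at least $bk+c$. By Pieri's rule, each of the $s$ exterior powers raises the last entry by at most one. Hence
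\begin{equation}\label{eq:C}
   \zeta_c\ge bk+c-s.
\end{equation}

\emph{Counting inversions.} For $1\le i\le r$, let
\begin{align*}
   u_i&=\#\{1\le j\le c\ :\ \eta_j\ge Nk-\gamma_i+i+j\},\\
   v_i&=\#\{1\le j\le c\ :\ \gamma_i\ge\zeta_{c+1-j}+i+j\}.
\end{align*}
By Proposition \ref{prop:Kostant} and \eqref{eq:I}, we have $u=\sum u_i$ and $v=\sum v_i$. Assume, for a contradiction, that $s\le k\min(a,b)+1$. We claim that
\begin{equation}\label{eq:row}
   a\gamma_i\ge au_i+Nv_i\qquad(1\le i\le r).
\end{equation}
This is clear if $u_i=v_i=0$.

If $u_i>0$, then the largest $j$ counted by $u_i$ is at least $u_i$. With \eqref{eq:K}, this gives $\gamma_i\ge Nk-\eta_1+u_i\ge bk+c+u_i$. Since $v_i\le c$,
\[
   a\gamma_i-au_i-Nv_i\ge a(bk+c)-Nc=b(ak-c)\ge0.
\]

If $u_i=0$ and $v_i>0$, then the largest $j$ counted by $v_i$ gives $\gamma_i\ge\zeta_c+1+v_i$. Using \eqref{eq:C}, then $v_i\le c$, and then $ak-c\ge0$, we get
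\begin{align*}
   a\gamma_i-Nv_i&\ge a(bk+c-s+1)-bv_i\\
   &\ge b(ak-c)+ac-a(s-1)\\
   &\ge ak\min(a,b)-a(s-1)\ \ge\ 0.
\end{align*}
This proves \eqref{eq:row}. Sum it over $i$ and add $b|\eta|\ge bu$. The result is $b|\eta|+a|\gamma|\ge N(u+v)$, which contradicts \eqref{eq:small}.
\end{proof}

We can now deduce the first theorem.

\begin{theorem}\label{thm:first}
Let $R=R(k\varpi_d,\mu)$ and $h=\min\{d-1,\lceil(n-1)/k\rceil\}$. Then $R_aR_b=R_{a+b}$ for all $a,b\ge h$. Consequently, $R$ is generated in degree at most $2h-1$, and for every $a\ge h$ the Veronese subring $\bigoplus_N R_{Na}$ is generated by $R_a$.
\end{theorem}

\begin{proof}
Suppose that $R_aR_b\ne R_{a+b}$, and take $c$ and $S$ from Proposition \ref{prop:numerical}. If $\min(a,b)\ge(n-1)/k$, then $|S|\ge n+1$, which is impossible. If $\min(a,b)\ge d-1$, then $a\ge c$, so $\mu(S)-kc\le d-c-1$. The weights are positive, and hence
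\[
   |S|\le\mu(S)\le kc+(d-c-1)\le k(d-1)\le k\min(a,b).
\]
This is again a contradiction. For the degree bound, note that $R_N=R_hR_{N-h}$ whenever $N\ge2h$. The statement on Veronese subrings follows by taking $b$ to be a multiple of $a$.
\end{proof}

\begin{corollary}\label{cor:normal}
Let $Y$ be the Grassmannian $\Gr(d,n)$, or a Schubert or Richardson variety in it that has $\TT$-semistable points for $\cO(n)$. Then $\bigoplus_NH^0(Y,\cO(Nn))^{\TT}$ is a normal domain generated in degree one. Thus the descent of $\cO(n)$ to the GIT quotient of $Y$ by $\TT$ is very ample, and it gives a projectively normal embedding.
\end{corollary}

\begin{proof}
For $Y=\Gr(d,n)$ the ring is $R(n\varpi_d,(d,\dots,d))$, and $h=1$. In general, $Y$ is projectively normal in the Pl\"ucker embedding \cite{BL}. So its section ring is a normal domain and a quotient of the section ring of $\Gr(d,n)$. Both properties pass to Veronese subrings and to $\TT$-invariants.
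\end{proof}

\section{\texorpdfstring{The second theorem: $kd$ points in $\PP^{d-1}$ and the standard identity}{The second theorem: kd points and the standard identity}}

In this section $d\ge3$, $k\ge2$, $n=kd$ and $\mu=(1,\dots,1)$. We construct linear functionals that vanish on products of invariants of low degree. Both rely on the standard polynomial
\[
   \St_q(T_1,\dots,T_q)=\sum_{\sigma\in\fS_q}\sgn(\sigma)\,T_{\sigma(1)}\cdots T_{\sigma(q)}.
\]
By the Amitsur--Levitzki theorem \cite{AL}, it vanishes on $e\times e$ matrices whenever $q\ge2e$. Matrix identities were used in a similar spirit in \cite{DM}, to obtain lower bounds for matrix semi-invariants.

\begin{proposition}\label{prop:linear}
Let $R'\subset R$ be the subalgebra generated by the pieces $R_a$ with $2ak<d$. Then $R'_N\ne R_N$ for every $N\ge d$.
\end{proposition}

\begin{proof}
Let $q$ be the largest odd integer not exceeding $d$. Label the vectors $v_{j,l}$, with $1\le j\le d$ and $1\le l\le k$. Let $e_1,\dots,e_d$ be the standard basis of $\CC^d$. For $f\in R$, let $\bar f$ be the polynomial in variables $x_{ij}$, $i\ne j$, obtained by substituting
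\[
   v_{j,l}=e_j\quad(l<k),\qquad v_{j,k}=e_j+\sum_{i\ne j}x_{ij}e_i.
\]
By \eqref{eq:RN}, $\bar f$ is unchanged when the matrix $(x_{ij})$ is conjugated by a diagonal matrix. Regard $x_{ij}$ as an arrow from $i$ to $j$. Then every monomial of $\bar f$ has equal in-degree and out-degree at each vertex. Define
\[
   \ell(f)=\sum_{\sigma\in\fS_q}\sgn(\sigma)\cdot\bigl(\text{coefficient of }x_{\sigma(1)\sigma(2)}x_{\sigma(2)\sigma(3)}\cdots x_{\sigma(q)\sigma(1)}\text{ in }\bar f\,\bigr).
\]
A directed cycle has no proper nonempty subgraph with equal in-degrees and out-degrees. Hence $\ell(ff')=\ell(f)\bar f'(0)+\bar f(0)\ell(f')$, and the kernel of $\ell$ is a subalgebra.

We show that this kernel contains $R_a$ when $2ak<d$. By Proposition \ref{prop:theta} and continuity, it is enough to treat $\theta_U$ when the square matrices $M_j=[U_{j,1}|\cdots|U_{j,k}]$ are invertible. Put $T_j=[0|\cdots|0|U_{j,k}]M_j^{-1}$, and let $E_{ij}$ be the matrix units. Then
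\[
   \bar\theta_U=\prod_j\det M_j\cdot\det\Bigl(1+\sum_{i\ne j}x_{ij}E_{ij}\otimes T_j\Bigr).
\]
Expand the last determinant as $\exp\tr\log$. The cycle attached to $\sigma$ has coefficient $\tr(T_{\sigma(1)}\cdots T_{\sigma(q)})$. So $\ell(\theta_U)$ is a multiple of $\tr\St_q(T_1,\dots,T_q)$. This is zero, since the $T_j$ have size $ak$ and $q\ge d-1\ge2ak$.

It remains to find $f\in R_N$ with $\ell(f)\ne0$. Let $w_l$ be the bracket $[v_{1,l},\dots,v_{d,l}]$. Let $p_{ij}$ be $w_1$ with $v_{i,1}$ replaced by $v_{j,k}$, so that $\bar p_{ij}=x_{ij}$. Put
\[
   f=p_{12}p_{23}\cdots p_{q1}\cdot[v_{1,1},\dots,v_{q,1},v_{q+1,k},\dots,v_{d,k}]\cdot w_1^{N-q}\,w_k^{N-1}\prod_{1<l<k}w_l^N.
\]
Every vector occurs $N$ times, so $f\in R_N$. The lowest term of $\bar f$ is $x_{12}x_{23}\cdots x_{q1}$. Since $q$ is odd, cyclic rotations are even, and $\ell(f)=q$.
\end{proof}

Generators of degree two persist for larger values of $k$.

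\begin{proposition}\label{prop:two}
If there is an odd integer $p$ with $k<p\le d$, then $R_1R_1\ne R_2$.
\end{proposition}

\begin{proof}
Choose $p$ as small as possible, so that $3\le p\le2k-1$. Put $q=2p-1$. Then $q>2k$ and $q\equiv1\pmod4$.

Through $\phi_i=v_iv_i^{\mathsf T}$, the space $R_2$ is the space of multilinear $\SL_d(\CC)$-invariants of $n$ symmetric matrices. A product $\theta_U\theta_{U'}$ of two elements of $R_1$ corresponds to the multilinear part of $\det(\sum\phi_i\otimes U_i(U_i')^{\mathsf T})$. Suppose that $R_1R_1=R_2$. By polarization, every invariant of total degree $n$ of symmetric matrices $\phi_0,\dots,\phi_q$ then lies in the span of the functions
\begin{equation}\label{eq:dets}
   \det\Bigl(\sum_{i=0}^q\phi_i\otimes T_i\Bigr),\qquad T_i\text{ of size }k\times k.
\end{equation}
The span does not change if we require $T_0$ to be invertible, or indeed to be the identity. We will show that
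\[
   F=(\det\phi_0)^k\,\tr\St_q(\phi_0^{-1}\phi_1,\dots,\phi_0^{-1}\phi_q)
\]
is a polynomial outside this span. It is clearly invariant and homogeneous of degree $n$.

To see that $F$ is a polynomial, we check that it has no pole along $\det\phi_0=0$. By equivariance we may take $\phi_0=\diag(t,1,\dots,1)$. Then $\phi_0^{-1}=t^{-1}e_1e_1^{\mathsf T}+D$ with $D=\diag(0,1,\dots,1)$. Following Rosset \cite{Rosset}, put $\Phi=\sum_{i\ge1}\epsilon_i\phi_i$, where the $\epsilon_i$ generate an exterior algebra. The trace in $F$ is the coefficient of $\epsilon_1\cdots\epsilon_q$ in $\tr\bigl((\phi_0^{-1}\Phi)^q\bigr)$. For $j\ge1$, the coefficient of $t^{-j}$ in the latter is a signed sum of products
\[
   y_{l_1}\cdots y_{l_j},\qquad l_1+\dots+l_j=q,\qquad y_l=e_1^{\mathsf T}\Phi(D\Phi)^{l-1}e_1.
\]
Transposition gives $y_l=(-1)^{l(l-1)/2}y_l$, so $y_2=y_3=0$. Also $y_1^2=0$. A nonzero product therefore has $q\ge4j-3$, that is, $j\le(p+1)/2\le k$. So $F$ has no pole.

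Now consider a polygon with vertices $1,\dots,p$ and a loop at each vertex other than $1$. Attach the symmetric matrix $E_{ij}+E_{ji}$ to the side $\{i,j\}$, and $E_{ii}$ to the loop at $i$. Call these matrices $Y_1,\dots,Y_q$. The trace of a product of them counts the closed walks that use the given sides and loops in the given order. There are $2q$ closed walks that use each side and each loop once. They differ by rotations and by reversal, which are even permutations because $q\equiv1\pmod4$. Hence $\tr\St_q(Y_1,\dots,Y_q)=\pm2q$.

Define a functional $\ell$ on polynomials in $\phi_0,\dots,\phi_q$ as follows. Set $\phi_0=1$, take the part that is multilinear in $\phi_1,\dots,\phi_q$, evaluate it at $(Y_{\sigma(1)},\dots,Y_{\sigma(q)})$, and sum over $\sigma\in\fS_q$ with signs. Then $\ell(F)=\pm2q\cdot q!\ne0$.

The multilinear part of $\det(1+\sum_{i\ge1}\phi_i\otimes T_i)$ is $\sum_{\pi\in\fS_q}\sgn(\pi)\tr_\pi(T)\tr_\pi(\phi)$, where $\tr_\pi$ is the product of the traces along the cycles of $\pi$. We have
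\begin{equation}\label{eq:sign}
   \ell(\tr_{\tau\pi\tau^{-1}})=\sgn(\tau)\,\ell(\tr_\pi).
\end{equation}
Suppose that $\ell(\tr_\pi)\ne0$. A closed walk that repeats no side or loop either uses all sides of the polygon or consists of one loop. So $\pi$ has only one nontrivial cycle. If $\pi$ had two fixed points, or one fixed point and a cycle of even length $q-1$, it would commute with an odd permutation, contrary to \eqref{eq:sign}. Thus $\pi$ is a $q$-cycle. By \eqref{eq:sign}, the sum over $q$-cycles is a multiple of $\tr\St_q(T_1,\dots,T_q)$, which vanishes because $q>2k$. So $\ell$ vanishes on the span of the functions \eqref{eq:dets} but not on $F$, a contradiction.
\end{proof}

Together the two propositions give the second theorem.

\begin{theorem}\label{thm:second}
Let $d\ge3$ and $k\ge2$, and let $R$ be the ring of invariants of $kd$ points of weight one in $\PP^{d-1}$.
\begin{enumerate}
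\item The ring $R$ has an essential generator of degree at least $d/(2k)$. If $2ak<d$, then $\bigoplus_NR_{Na}$ is not generated by $R_a$.
\item If $k\le d-2$, or if $k=d-1$ and $d$ is odd, then $R$ has an essential generator of degree two.
\end{enumerate}
\end{theorem}

\begin{remark}
Take $k=2$ and $n=2d$. By part (1), the torus quotient of $\Gr(d,2d)$ is not projectively normal for the descent of $\cO(2a)$ when $2a<n/4$. The case $a=2$ answers the question in \cite{NS} for $d\ge9$. By Theorem \ref{thm:first}, the same quotient is projectively normal as soon as $2a\ge n-2$.
\end{remark}

\end{document}
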